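# Second Differences of Mixed Multiplicities and Integral Closure of Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ and $N$ be submodules of finite colength of a free module over a formally equidimensional local ring $(R,\mathfrak m)$ of dimension at least two. We show that their mixed Buchsbaum–Rim multiplicities $e_0,e_1,\dots$ form a convex sequence, and that $\mathfrak m^{e_0-2e_1+e_2}N$ is integral over $M$. The exponent is sharp in every dimension and rank. In particular, $M$ and $N$ have the same integral closure when their mixed multiplicities are all equal, which solves a problem of Jorge Pérez. We also obtain a criterion for modules of arbitrary colength, and a sharp bound for the Łojasiewicz exponent of an isolated singularity in terms of three sectional Milnor numbers.

## 0. Introduction

In 1961, Rees [Re] proved that multiplicity detects integral dependence between nested $\mathfrak m$-primary ideals of a formally equidimensional local ring. Mixed multiplicities make the inclusion unnecessary. In dimension at least two, two $\mathfrak m$-primary ideals have the same integral closure exactly when their mixed multiplicities are all equal. Teissier [T2] proved this for analytic germs by cutting down to a surface. The general case is due to Rees and Sharp [RS] and Katz [Ka].

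Mixed multiplicities of modules were developed by Kirby and Rees [KR] and by Kleiman and Thorup [KT]. Recently, Jorge Pérez [JP] showed that Teissier's inequalities, log-convexity among them, fail for these numbers. He also proved that modules with the same integral closure have all their mixed multiplicities equal. He found that the converse fails in dimension one, and recovered it for modules whose closures are those of modules $IF$, with $I$ an ideal and $F$ free. He left the converse in dimension at least two as an open problem.

We solve this problem in Corollary (4.2), as a consequence of a quantitative statement. Let $e_0,e_1,\dots$ be the mixed multiplicities of $M$ and $N$, where $e_0$ is the Buchsbaum–Rim multiplicity of $M$. Theorem (4.1) says that the sequence is convex, and that
$$\mathfrak m^{\,e_0-2e_1+e_2}\,N\subseteq\overline M .$$
So a second difference bounds how far $N$ is from being integral over $M$. To my knowledge this inclusion is new even for ideals.

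The reduction to a surface is Teissier's. The use of three consecutive numbers at one end of the sequence to obtain one inclusion appears, for mixed Segre numbers of ideals, in Gassler [Ga, (4.3)]. The convexity is an instance of the local Hodge index theorem; for its counterpart over a valued field see Yuan and Zhang [YZ]. The additional step is Proposition (3.3). It cuts an exceptional divisor into integral layers, each of which adds at least one to the negative of the self-intersection number.

Section 1 fixes the notation. Section 2 writes the second differences as self-intersection numbers on surfaces, and Section 3 estimates these. Section 4 contains the main theorem and its corollaries, and ends with the application to Łojasiewicz exponents.

## 1. Mixed Buchsbaum–Rim Multiplicities

**(1.1) Setup.** Let $(R,\mathfrak m,k)$ be a formally equidimensional Noetherian local ring of dimension $d\ge2$. Let $F=R^r$ with $r\ge1$, and put $D=d+r-1$. Let $M,N\subseteq F$ be submodules of finite colength. We allow $M=F$ or $N=F$.

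Products of submodules are formed in $\operatorname{Sym}F$, so $F^n=\operatorname{Sym}^nF$. The *integral closure* $\overline M$ consists of the elements of $F$ that are integral over the subalgebra $\mathcal R(M)=\bigoplus_n M^n$. Membership in $\overline M$ can be tested after completing $R$, and modulo each minimal prime of $R$; see [HS, Chs. 1 and 16].

**(1.2) The multiplicities.** We use two standard facts; see [KR], [KT] and [JP]. First, for $p,q\gg0$ the length
$$\lambda(p,q)=\ell(F^{p+q}/M^pN^q)$$
is a polynomial of degree at most $D$. Its part of degree $D$ is written
$$\sum_{i=0}^D e_i\,\frac{p^{D-i}q^i}{(D-i)!\,i!},$$
and the numbers $e_i=e_i(M,N)$ are the *mixed Buchsbaum–Rim multiplicities*. They satisfy $e_i(M,N)=e_{D-i}(N,M)$ and are unchanged by completion. For $r=1$ they are the mixed multiplicities of two ideals.

Second, they satisfy the associativity formula
$$e_i=\sum_{\mathfrak p}\ell(R_{\mathfrak p})\,e_i^{\mathfrak p}.\tag{1.2.1}$$
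Here $\mathfrak p$ runs over the primes with $\dim R/\mathfrak p=d$, and $e_i^{\mathfrak p}$ is computed over $R/\mathfrak p$ from the images of $M$ and $N$ in $F/\mathfrak pF$.

We put
$$\delta_i=e_i-2e_{i+1}+e_{i+2}\qquad(0\le i\le D-2)$$
and
$$\delta=\sum_i\delta_i=e_0-e_1-e_{D-1}+e_D .$$

## 2. The Difference Divisor

**(2.1) Setup.** In this section $R$ is a complete domain. Let $U$ be its punctured spectrum. Let $X$ be the Proj of the bigraded domain $\bigoplus_{p,q}M^pN^q$. It is an integral scheme, projective over $R$. The line bundles $A=\mathcal O(1,0)$ and $B=\mathcal O(0,1)$ are generated by $M$ and by $N$, respectively.

Over $U$ both modules equal $F$. Hence $X_U=\mathbb P^{r-1}_U$, and both $A$ and $B$ restrict there to $\mathcal O(1)$. We regard them as subsheaves of the sheaf of rational sections of $\mathcal O(1)$. Then
$$A=B(G)$$
for a unique Cartier divisor $G$ supported in the closed fibre. We call $G$ the *difference divisor*.

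The ring $R$ is excellent. By the dimension formula, the local rings of $X$ at closed points have dimension $D$, and a prime divisor in the closed fibre is a projective $k$-variety of dimension $D-1$. Thus $G\cdot L_1\cdots L_{D-1}$ is defined for any line bundles $L_j$, as a degree over $k$.

Let $Y$ be the normalized blowup of $X$ along $\mathfrak m\mathcal O_X$, and write $\mathfrak m\mathcal O_Y=\mathcal O_Y(-Z)$. We keep the letters $A,B,G$ for the pullbacks to $Y$. By the projection formula, the intersection numbers may be computed on $X$ or on $Y$. On $Y$ we write
$$G=\sum_\Gamma g_\Gamma\Gamma,\qquad Z=\sum_\Gamma z_\Gamma\Gamma,$$
where $\Gamma$ runs over the components of the closed fibre.

**(2.2) Lemma.** *We have*
$$e_{i+1}-e_i=G\cdot A^{D-1-i}B^i\quad(0\le i\le D-1),$$
$$\delta_i=-\,G^2\cdot A^{D-2-i}B^i\quad(0\le i\le D-2).$$

**Proof.** Work on $X$, and let $\mathcal C=A\cap B$. The coherent sheaves $A/\mathcal C$ and $B/\mathcal C$ are supported in the closed fibre. For $p,q\gg0$, Serre's theorems give $H^0(X,\mathcal O(p,q))=M^pN^q$. They also show that the twists of $\mathcal C$, $A/\mathcal C$ and $B/\mathcal C$ by $\mathcal O(p,q)$ have no higher cohomology.

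Compare $M^{p+1}N^q$ and $M^pN^{q+1}$ with their common submodule $H^0(X,\mathcal C(p,q))$. This gives
$$\lambda(p,q+1)-\lambda(p+1,q)=\chi\big((A/\mathcal C)(p,q)\big)-\chi\big((B/\mathcal C)(p,q)\big).$$
The difference of the $(D-1)$-cycles of $A/\mathcal C$ and $B/\mathcal C$ is the Weil divisor of $G$. So the parts of degree $D-1$ of the two sides are
$$\sum_{i=0}^{D-1}(e_{i+1}-e_i)\frac{p^{D-1-i}q^i}{(D-1-i)!\,i!}
\qquad\text{and}\qquad
\frac{G\cdot(pA+qB)^{D-1}}{(D-1)!}.$$
Comparing coefficients gives the first formula. The second follows by subtraction, since $B-A$ is the class of $-G$. ∎

Only some of the coefficients of $G$ matter for integral dependence on $M$.

**(2.3) Lemma.** *Let $a\ge0$ be an integer. Suppose that $g_\Gamma+az_\Gamma\ge0$ for every $\Gamma$ with $\Gamma\cdot A^{D-1}>0$. Then $\mathfrak m^aN\subseteq\overline M$.*

**Proof.** Let $W$ be the normalization of $\operatorname{Proj}\mathcal R(M)$. There is a proper birational map $Y\to W$, and $A$ is the pullback of the ample bundle $\mathcal O_W(1)$. An element $h\in\mathfrak m^aN$ is a rational section of $\mathcal O_W(1)$, regular over $U$.

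Let $\Gamma'$ be a prime divisor in the closed fibre of $W$. As $W$ is normal, $Y\to W$ is an isomorphism over the generic point of $\Gamma'$. The strict transform $\Gamma$ of $\Gamma'$ satisfies $\Gamma\cdot A^{D-1}>0$, by ampleness. On $Y$, the element $h$ is a section of $B(-aZ)=A(-G-aZ)$. By hypothesis, it therefore has no pole along $\Gamma$ as a section of $A$.

So $h$ is regular in codimension one on $W$, and hence lies in $H^0(W,\mathcal O_W(1))$. The ring $\bigoplus_{n\ge0}H^0(W,\mathcal O_W(n))$ is finite over $\mathcal R(M)$. Thus $h\in\overline M$. ∎

The next lemma is where the assumption $d\ge2$ enters. It ensures that a generic surface in $Y$ maps onto a surface in the base, rather than onto a curve.

**(2.4) Lemma.** *Fix $i$ with $0\le i\le D-2$. There is a morphism $S\to Y$ with the following properties.*

1. *Either $S$ is empty, or it is a normal integral scheme, projective and birational over the spectrum of a two-dimensional excellent local domain $Q$ with maximal ideal $\mathfrak mQ$.*
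2. *The preimage $\Gamma_S$ of each $\Gamma$ is empty or an integral curve. The pullbacks of $G$ and $Z$ are $G_S=\sum g_\Gamma\Gamma_S$ and $Z_S=\sum z_\Gamma\Gamma_S$.*
3. *For every line bundle $L$ on $Y$, the degree of $L$ on $\Gamma_S$ over the residue field of $Q$ is $\Gamma\cdot L\cdot A^{D-2-i}B^i$. An empty curve has degree zero.*

**Proof.** Choose generators $u_1,\dots,u_s$ of $M$ and $v_1,\dots,v_s$ of $N$. Take indeterminates $t=(t_{jl})$, where $1\le j\le D-2$ and $1\le l\le s$. On $Y\times_R\operatorname{Spec}R[t]$ consider the sections
$$\sigma_j=\sum_l t_{jl}u_l\quad(j\le D-2-i),\qquad
\sigma_j=\sum_l t_{jl}v_l\quad(j>D-2-i)$$
of $A$ and of $B$. The maps $\mathcal O_Y^s\to A$ and $\mathcal O_Y^s\to B$ are surjective. So the common zero scheme $V$ of the $\sigma_j$ is the total space of a vector bundle over $Y$. In particular, $V$ is normal, integral and smooth over $Y$. The $\sigma_j$ form a regular sequence along $V$, and they remain one over each $\Gamma$.

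Put $R'=R[t]_{\mathfrak mR[t]}$ and $S=V\times_{R[t]}R'$. The ring $R'$ is an excellent local domain of dimension $d$, with residue field $k(t)$. The scheme $S$ is projective over $R'$. It is a localization of $V$, so it is empty or normal and integral.

Likewise, $\Gamma_S$ is a localization of a vector bundle over $\Gamma$, so it is empty or integral. It is cut out of $\Gamma_{k(t)}$ by a regular sequence of $D-2-i$ sections of $A$ and $i$ sections of $B$. This proves (3). Together with the smoothness of $V\to Y$, it also proves (2).

For (1), suppose that $S$ is not empty. Let $\operatorname{Spec}Q\subseteq\operatorname{Spec}R'$ be its image, with the reduced structure. The local rings of $Y\times_RR'$ at closed points have dimension $D$, so those of $S$ have dimension two.

Let $K$ be the fraction field of $R$. Then $Y_K=\mathbb P^{r-1}_K$, and each of $M$ and $N$ spans the space of all linear forms. Over a point $y$ of $\mathbb P^{r-1}_K$, a general point of $V$ therefore gives $D-2$ general linear forms vanishing at $y$. Since $d\ge2$, we have $D-2\ge r-1$. So these forms cut out $y$ as a reduced point.

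Hence $V$ maps birationally onto its image in $\operatorname{Spec}R[t]$. The schemes $S$ and $V$ have the same generic point, so $S\to\operatorname{Spec}Q$ is birational. The dimension formula now gives $\dim Q=2$. ∎

## 3. The Surface Case

**(3.1) Exceptional curves.** Let $(Q,\mathfrak n)$ be a two-dimensional excellent local domain. Let $S\to\operatorname{Spec}Q$ be projective and birational, with $S$ normal and $\mathfrak n\mathcal O_S=\mathcal O_S(-Z)$ invertible. Intersection numbers are degrees over $Q/\mathfrak n$. We need two classical theorems.

First, $S$ has a desingularization, obtained by blowing up closed points and normalizing [L2].

Second, if $S$ is regular, the intersection matrix of the components $C_1,\dots,C_n$ of the closed fibre is negative definite. This is [L1, Lemma (14.1)], applied at each maximal ideal of the normalization of $Q$. Consequently, a nonzero divisor $E$ with integer coefficients on these components satisfies
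$$-E^2\ge1.\tag{3.1.1}$$

**(3.2) Lemma.** *Suppose that $S$ is regular, and write $Z=\sum z_iC_i$. Let $x_1,\dots,x_n$ be real numbers, and let $\varphi,\psi:\mathbb R\to\mathbb R$ be nondecreasing functions that vanish at $0$. Then*
$$\Big(\sum_i\varphi(x_i)z_iC_i\Big)\cdot\Big(\sum_i\psi(x_i)z_iC_i\Big)\le0 .$$

**Proof.** Put $c_{ij}=z_iz_j\,(C_i\cdot C_j)$, which is nonnegative for $i\ne j$. Put
$$w_i=-\sum_jc_{ij}=-z_i\,(Z\cdot C_i).$$
Since $\mathcal O_S(-Z)$ is generated by global sections, $w_i\ge0$. As in the usual proof of Zariski's lemma, the negative of the product in the statement equals
$$\sum_{i<j}c_{ij}\big(\varphi(x_i)-\varphi(x_j)\big)\big(\psi(x_i)-\psi(x_j)\big)+\sum_iw_i\,\varphi(x_i)\psi(x_i).$$
Every term of this sum is nonnegative. ∎

**(3.3) Proposition.** *In the situation of (3.1), let $G$ be a Cartier divisor supported in the closed fibre of $S$. Let $a,b$ be the least nonnegative integers with $-aZ\le G\le bZ$. Then*
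$$a+b\le-G^2 .$$

**Proof.** Pulling back to a desingularization changes none of $a$, $b$ and $G^2$. So we may assume that $S$ is regular. Write $G=\sum g_iC_i$ and $x_i=g_i/z_i$.

For each integer $l$ with $-a\le l<b$, put
$$\varphi_l(x)=\int_0^x\mathbf 1_{[l,l+1]}(u)\,du,\qquad
G_l=\sum_i\varphi_l(x_i)\,z_iC_i .$$
There are $a+b$ of these layers. Each $x_i$ lies in $[-a,b]$, so $G=\sum_lG_l$.

The coefficient of $C_i$ in $G_l$ is one of $0$, $\pm z_i$, $g_i-lz_i$ and $g_i-(l+1)z_i$. Hence $G_l$ has integer coefficients.

No layer is zero. If $l\ge0$, the minimality of $b$ gives an $i$ with $x_i>b-1\ge l$, and then $\varphi_l(x_i)>0$. If $l<0$, the minimality of $a$ gives an $i$ with $x_i<1-a\le l+1$, and then $\varphi_l(x_i)<0$.

By Lemma (3.2), $G_l\cdot G_{l'}\le0$ for all $l,l'$. With (3.1.1) we get
$$-G^2\ \ge\ \sum_l(-G_l^2)\ \ge\ a+b .\qquad∎$$

## 4. The General Case

**(4.1) Theorem.** *In the Setup (1.1), the following hold.*

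1. *All $\delta_i$ are nonnegative; that is, the sequence $e_0,\dots,e_D$ is convex.*
2. *We have $\mathfrak m^{\delta_0}N\subseteq\overline M$ and $\mathfrak m^{\delta_{D-2}}M\subseteq\overline N$.*
3. *There are integers $a,b\ge0$ with $a+b\le\delta$ such that $\mathfrak m^aN\subseteq\overline M$ and $\mathfrak m^bM\subseteq\overline N$.*
4. *If $\delta_0=0$, then $e_0=e_1$.*

**Proof.** Suppose first that $R$ is a complete domain. For each $i$, let $S$ be the scheme of Lemma (2.4). Lemmas (2.2) and (2.4) give
$$\delta_i=-G_S^2,\qquad e_{i+1}-e_i=G_S\cdot A,$$
where both right-hand sides are zero if $S$ is empty. Let $a_i,b_i$ be the least nonnegative integers with $-a_iZ_S\le G_S\le b_iZ_S$. By Proposition (3.3),
$$a_i+b_i\le\delta_i.\tag{4.1.1}$$
This proves (1).

Take $i=0$. If $\delta_0=0$, then $G_S=0$, which proves (4). In any case, let $\Gamma$ satisfy $\Gamma\cdot A^{D-1}>0$. By Lemma (2.4)(3), $\Gamma_S$ is not empty. Hence $g_\Gamma+a_0z_\Gamma\ge0$, and Lemma (2.3) yields $\mathfrak m^{a_0}N\subseteq\overline M$.

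Exchanging $M$ and $N$ replaces $G$ by $-G$. So the same argument for $i=D-2$ yields $\mathfrak m^{b_{D-2}}M\subseteq\overline N$. Now (2) follows from (4.1.1).

For (3), take $a=a_0$ and $b=b_{D-2}$. If $D=2$, then $a+b\le\delta_0=\delta$. If $D>2$, then $a+b\le\delta_0+\delta_{D-2}\le\delta$.

In general, we may assume that $R$ is complete. Then every minimal prime $\mathfrak p$ has $\dim R/\mathfrak p=d$. By (1.2.1), each $\delta_i$ is a sum of the numbers $\delta_i^{\mathfrak p}\ge0$ with positive integer coefficients. This gives (1) and (4), and it shows that $\delta_i\ge\delta_i^{\mathfrak p}$. Integral dependence is tested modulo the minimal primes, so (2) follows. For (3), let $a$ and $b$ be the sums of the corresponding integers for the rings $R/\mathfrak p$. ∎

The implication (ii)⇒(i) below solves the problem of [JP]. The last two conditions show that much less than (ii) is enough.

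**(4.2) Corollary.** *In the Setup (1.1), the following are equivalent.*

(i) *$\overline M=\overline N$.*

(ii) *$e_0=e_1=\dots=e_D$.*

(iii) *$D\,e_i\ge(D-i)\,e_0+i\,e_D$ for some $i$ with $0<i<D$.*

(iv) *$2e_1\ge e_0+e_2$ and $e_0\ge e_D$.*

**Proof.** Assume (i). To prove (ii), we may suppose by (1.2.1) that $R$ is a complete domain. The elements of $N$ are integral over $\mathcal R(M)$, so they are regular sections of $A$ on the normal scheme $Y$. Thus $B\subseteq A$, and likewise $A\subseteq B$. So $G=0$ on $Y$, and (ii) follows from Lemma (2.2).

Clearly (ii) implies (iii) and (iv).

Under (iii), the convex sequence $(e_i)$ reaches its chord at an interior point, so it is affine and $\delta=0$. Under (iv), we have $\delta_0=0$, and hence $e_1=e_0$ by Theorem (4.1)(4). The convex sequence is then nondecreasing, and $e_D\le e_0$ forces it to be constant. So again $\delta=0$. In both cases Theorem (4.1)(3) gives (i). ∎

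**(4.3) Examples.** The exponent in Theorem (4.1)(2) is attained for all $d\ge2$ and $r\ge1$. Let $R$ be regular with parameters $x_1,\dots,x_d$, and let $c\ge0$. Put
$$I=(x_1,\dots,x_{d-1},x_d^{c+1}),\qquad M=I\oplus R^{r-1},\qquad N=\mathfrak m\oplus R^{r-1}.$$
Set the first variable of $\operatorname{Sym}F=R[y_1,\dots,y_r]$ equal to $1$. This identifies the $e_i$ with the mixed multiplicities of the ideals $(I,y_2,\dots,y_r)$ and $(\mathfrak m,y_2,\dots,y_r)$. Hence $e_0=c+1$ and $e_1=\dots=e_D=1$, so $\delta_0=c$. The least $a$ with $\mathfrak m^aN\subseteq\overline M$ is also $c$.

Neither hypothesis on $R$ can be dropped. Over a discrete valuation ring, take $M=F=R^2$ and $N=\mathfrak mF$. Then $\lambda(p,q)=q(p+q+1)$, so $(e_0,e_1,e_2)=(0,1,2)$. Thus $\delta=0$, although $\overline M\ne\overline N$.

In $R=k[[x,y,z]]/(xz,yz)$, which is not equidimensional, the ideals $(x,y,z^2)$ and $\mathfrak m$ have all their mixed multiplicities equal to $1$. Their integral closures differ, as one sees on the $z$-axis.

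The exponent in Theorem (4.1) involves no constant depending on the modules. We can therefore pass to a limit and remove the assumption of finite colength.

**(4.4) Corollary.** *Let $R$ and $F$ be as in (1.1), and let $M,N\subseteq F$ be arbitrary submodules. Put $M_n=M+\mathfrak m^nF$ and $N_n=N+\mathfrak m^nF$.*

1. *If $\delta_0(M_n,N_n)\le c$ for infinitely many $n$, then $\mathfrak m^cN\subseteq\overline M$.*
2. *We have $\overline M=\overline N$ if and only if $\delta(M_n,N_n)=0$ for infinitely many $n$.*

**Proof.** Under the hypothesis of (1), Theorem (4.1) puts $\mathfrak m^cN$ inside $\bigcap_n\overline{M_n}$. Let $h$ belong to this intersection. Let $(T,\mathfrak M)$ be the localization of $\operatorname{Sym}F$ at its homogeneous maximal ideal. Then $h$ is integral over the ideal $MT+\mathfrak M^n$ for every $n$.

For an ideal $J$ of a Noetherian local ring $(T,\mathfrak M)$, one has $\overline J=\bigcap_n\overline{J+\mathfrak M^n}$; see [HS, §6.8]. So $h$ is integral over $MT$. Clear denominators in an equation of integral dependence of degree $\nu$, and take the homogeneous part of degree $\nu$. The result is an integral equation for $h$ over $\mathcal R(M)$. This proves (1).

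If $\overline M=\overline N$, then $\overline{M_n}=\overline{N_n}$ for all $n$, and Corollary (4.2) gives $\delta(M_n,N_n)=0$. The converse follows by applying (1) with $c=0$ to both $(M,N)$ and $(N,M)$. ∎

**(4.5) An application to Łojasiewicz exponents.** Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$, with $n\ge2$, have an isolated critical point. Its Łojasiewicz exponent $\theta(f)$ is the least $\theta$ such that $|\nabla f(x)|\ge C|x|^\theta$ near $0$ for some $C>0$. If $\mathfrak m^c$ lies in the integral closure of the Jacobian ideal $J(f)$, then $\theta(f)\le c$.

Let $\mu^{(i)}$ be the Milnor number of the restriction of $f$ to a general linear subspace of dimension $i$, with $\mu^{(0)}=1$. Teissier [T1] showed that $e_i(J(f),\mathfrak m)=\mu^{(n-i)}$.

Płoski [Pl] bounded the Łojasiewicz exponent of a finite map by means of its multiplicity and the orders of its components. The following bound is of the same kind. It uses mixed multiplicities in place of the orders, and it holds on singular spaces as well.

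**(4.6) Proposition.** *Let $R$ be as in (1.1), let $I$ be an $\mathfrak m$-primary ideal, and put $e_i=e_i(I,\mathfrak m)$. Then, for every integer $j\ge0$,*
$$\mathfrak m^{\,j+e_0-2je_1+j^2e_2}\subseteq\overline I .$$
*In particular, in the situation of (4.5),*
$$\theta(f)\ \le\ j+\mu^{(n)}-2j\,\mu^{(n-1)}+j^2\mu^{(n-2)} .$$

**Proof.** The definition gives $e_i(I,\mathfrak m^j)=j^ie_i$. Apply Theorem (4.1)(2) with $M=I$ and $N=\mathfrak m^j$. ∎

The bound is attained in every dimension and for every multiplicity. Let $j,c\ge1$. Let $g$ be a form of degree $j+1$ whose projective hypersurface has exactly one singular point, an ordinary double point. Put $f=g+\ell^{\,j+1+c}$ for a general linear form $\ell$.

Iomdin's formula [Io] gives $\mu^{(n)}=j^n+c$. The general proper linear sections of $f$ have nonsingular projectivized tangent cones, so $\mu^{(i)}=j^i$ for $i<n$. The bound therefore equals $j+c$. Along the singular line of $g$, the gradient of $f$ vanishes to order exactly $j+c$. Hence $\theta(f)=j+c$.
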